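\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[]{The sharp boundary of root-$T$ inference for locally stationary functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when time averages of nonlinear characteristics of a locally stationary functional time series, such as distances between mean functions or eigenvalues of covariance operators, can be estimated at the parametric rate. Let the local moments be $\beta$-H\"older in time, and let the $L^p$-$m$-approximation errors decay like $m^{-a}$. For every smooth functional that is not affine, the minimax rate is $T^{-1/2}+T^{-2\beta(2a+1)/(2a+1+4\beta)}$. Root-$T$ estimation is therefore possible if and only if $\beta\ge 1/4+1/(8a)$. We also find the exact worst-case rate for functionals of low smoothness, show that no bandwidth selector adapts to $(a,\beta)$, and construct asymptotically pivotal tests of relevant hypotheses. The same method gives root-$T$ inference for nonlinear functionals of the time-varying spectral density operator.

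\medskip\noindent
\textit{Keywords}: functional time series, local stationarity, minimax rate, relevant hypotheses, principal component analysis
\end{abstract}

\maketitle

\section{Introduction}

Curves recorded one after another, such as daily temperature profiles, rarely keep the same law over a long period. Local stationarity, introduced by Dahlhaus \cite{Da97} and carried over to Hilbert spaces by van Delft and Eichler \cite{vE18}, is the standard description of such gradual change. In this model Kurisu \cite{Ku} obtained convergence rates for kernel estimators of the local mean, covariance operator and principal components, and a test for the equality of two local means. That paper closes with two problems. One is to choose the bandwidths from the data. The other is to test relevant hypotheses, which ask whether a difference exceeds a given size; see \cite{DKV20,ADR} for stationary series.

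A relevant hypothesis about the whole observation period concerns a quantity
\begin{equation}\label{theta}
\theta_T=\frac1T\sum_{t=1}^TF(\mu_t),\qquad \mu_t=E[Y_t],
\end{equation}
where $F$ is nonlinear and $Y_t$ is a curve, a difference of curves or a tensor square. Examples are the average squared distance between two mean functions and the average share of variance explained by $q$ local principal components.

For independent data, Bickel and Ritov \cite{BR88} and Birg\'e and Massart \cite{BM95} showed that smoothness $1/4$ is the boundary of root-$T$ estimation for integral functionals of a density. The same boundary appears in variance estimation with a rough mean \cite{WBCL08}; see \cite{TM17} for finitely dependent errors. Jacod and Rosenbaum \cite{JR13} treat functionals of volatility, and Chang and Kuchibhotla \cite{CK26} develop higher-order bias corrections by sample splitting in Banach spaces.

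For nonstationary time series the closest work is that of Mies \cite{Mi23} and of van Delft and Dette \cite{vD24}. Mies proves a root-$T$ limit theorem for functionals of finite-dimensional moments by a first-order correction. Its remainder is the squared error of a pilot estimator, which over a H\"older ball of order $\beta$ is negligible only if $\beta>1/2$. Van Delft and Dette obtain self-normalized inference for general functionals of the time-varying spectral density operator from plug-in estimators. Root-$T$ limit theorems are available for linear spectral functionals \cite{DP09} and for certain quadratic ones \cite{vCD21}. We know of no such theorem for general nonlinear functionals of that operator, and of no lower bound that shows how serial dependence limits the estimation of \eqref{theta}.

Our first objective is the minimax rate for \eqref{theta}. Theorem \ref{T1} gives it up to constants, for each nonaffine smooth $F$. The boundary of root-$T$ estimation is
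\[
\beta=\frac14+\frac1{8a},
\]
where $a>1/2$ is the decay exponent of the $L^p$-$m$-approximation errors. It moves from the classical value $1/4$ up to $1/2$ as the dependence gets stronger, although every process considered has short memory. The lower bound rests on a strictly stationary process whose law is exactly a mixture of laws of independent sequences with H\"older means. The same construction shows what a data-driven bandwidth can achieve for \eqref{theta} (Corollary \ref{C1}).

Our second objective is inference. Above the boundary, Theorem \ref{T2} gives a studentized central limit theorem. One explicit bandwidth works for all $L^p$-$m$-approximable series with $\beta>3/8$. Theorem \ref{T3} extends root-$T$ inference to nonlinear spectral functionals, including those of dynamic principal component analysis. No result requires dimension reduction or a decay rate for eigenvalues.

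Section \ref{S2} describes the model, Section \ref{S3} states the main results, and Section \ref{S4} applies them. The proofs are in the Appendix.

\subsection{Notations}
Hilbert spaces are real and separable unless they are complexified. We write $a_T\lesssim b_T$ if $a_T\le Cb_T$ for all large $T$, and $a_T\asymp b_T$ if this holds in both directions. For a random element $X$ put $v_p(X)=(E\|X\|^p)^{1/p}$. Given a Hilbert space $H$, let $\mathcal E$ be the real Hilbert space of pairs $(G,c)$, where $G$ is a self-adjoint Hilbert--Schmidt operator on the complexification of $H$ and $c\in\mathbb R$. A self-adjoint trace-class operator $G$ is identified with $(G,\tr G)\in\mathcal E$. Its eigenvalues are $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$.

A sequence $y_1,\dots,y_T$ is identified with the step function $y(u)=y_{\lceil uT\rceil}$ on $(0,1]$. Its average over an interval $I$ is $y_I=|I|^{-1}\int_Iy(u)\,du$.

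\section{Settings}\label{S2}

We observe $Y_1,\dots,Y_T$ in a Hilbert space $H$ and put $e_t=Y_t-\mu_t$. The joint law may depend on $T$.

\subsection{Local stationarity}

\begin{definition}\label{D1}
An array $\{X_{t,T}\}$ is locally stationary of order $\beta\in(0,1]$ in $L^p$ if there are strictly stationary processes $\{X_t^{(u)}\}_{t\in\mathbb Z}$ in $L^p$ such that, for all $t$, $T$ and $u\in[0,1]$,
\[
v_p(X_{t,T}-X_t^{(u)})\le C\big(|t/T-u|+1/T\big)^\beta .
\]
\end{definition}

The definition in \cite{Ku}, with $p$ moments, implies this with $\beta=1$. General orders appear in \cite{vD24}. They arise naturally for curves: the moving front $u\mapsto1_{[0,u]}$ has H\"older order exactly $1/2$ in $L^2[0,1]$. For \eqref{theta} we need only the following consequence of Definition \ref{D1}.

\begin{assumption}\label{A1}
$\|\mu_t-\mu_{t'}\|\le A(|t-t'|/T)^\beta$ for all $t,t'$, where $0<\beta\le1$.
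\end{assumption}

If $\mu_t=m(t/T)+O(T^{-\beta})$ for a $\beta$-H\"older curve $m$ and $F$ is Lipschitz, then $\theta_T=\int_0^1F(m(u))\,du+O(T^{-\beta})$. For $\beta>1/2$ our results therefore apply to this integral as well.

\subsection{Dependence structure}
Let $\varepsilon_t$, $t\in\mathbb Z$, be independent random elements, not necessarily identically distributed. Put $\F_t=\sigma(\varepsilon_i:i\le t)$ and $\F_{t'}^t=\sigma(\varepsilon_i:t'<i\le t)$. For $m\ge0$ define
\[
Y_t^{[m]}=E[Y_t\mid\F_{t-m}^t],\qquad \nu_p(m)=\max_tv_p(Y_t-Y_t^{[m]}).
\]
We often use that $v_p(Y_t-Y_t^{[m]})\le2v_p(Y_t-Y')$ for every $\F_{t-m}^t$-measurable $Y'$.

\begin{assumption}\label{A2}
$Y_t$ is $\F_t$-measurable and $\nu_p(m)\le A(1+m)^{-a}$ for all $m\ge0$, where $a>1/2$ and $p\ge2$.
\end{assumption}

For a stationary process, $\nu_p(m)$ is at most the $L^p$-$m$-approximation error of H\"ormann and Kokoszka \cite{HK10}. Let $\bar\nu_p(m)$ be the supremum over $u$ of the coefficient $\nu_p(m)$ of $X^{(u)}$. We call a locally stationary array \emph{uniformly $L^p$-$m$-approximable} if it is adapted to i.i.d. innovations, each $X^{(u)}$ is a causal Bernoulli shift of them, and $\sum_{m\ge0}\bar\nu_p(m)<\infty$.

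Suppose that such an array has order $1$, as in \cite{Ku}. Merge all $\varepsilon_i$ with $i\le0$ into $\varepsilon_0$. Then $\nu_p(m)\lesssim\bar\nu_p(m)+1/T$ for $m\le T$, and $\nu_p(m)=0$ for $m>T$. Hence
\begin{equation}\label{summ}
\sum_{m\ge0}\nu_p(m)\lesssim1 .
\end{equation}
Since $\nu_p(m)\le2\nu_p(m')$ for $m'\le m$, \eqref{summ} implies Assumption \ref{A2} with $a=1$.

Fix $A$ and $p$. Let $\mathcal P_T(a,\beta)$ be the set of laws of $(Y_1,\dots,Y_T)$ that have a representation satisfying Assumptions \ref{A1} and \ref{A2}.

\section{Main results}\label{S3}

\subsection{Minimax rates}
For $1<s\le3$ put $r=\lceil s\rceil-1$. Let $\mathcal C^s$ be the class of $F:H\to\mathbb R$ whose Fr\'echet derivatives of orders $1,\dots,r$ are bounded and whose $r$th derivative is $(s-r)$-H\"older. Write $g=\nabla F$. Put $B(x)=D^2F(x)$ if $s>2$, and $B=0$ otherwise. Functionals that are smooth only locally are treated in Section \ref{S4}.

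Choose integers $J\ge3$ and $M\ge1$ with $N=4MJ\le T$. The two bandwidths are $h=1/J$ and $b=T/N$. Divide $(0,1]$ into \emph{windows} $W_j=((j-1)h,jh]$ and into \emph{blocks} $I_i=((i-1)/N,i/N]$. The blocks $4c-3,\dots,4c$ form the $c$th \emph{cell}, so a window consists of $M$ cells. Let $i^*$ be the block of the same cell with $|i-i^*|=2$. Put $Z_i=Y_{I_i}$. For $I_i\subset W_j$ with $j\ge3$, that is, for $i>8M$, use the pilot estimator $x_i=Y_{W_{j-2}}$. Define
\begin{align}
\hat\theta&=h\sum_{j=1}^2F(Y_{W_j})+\frac1N\sum_{i>8M}\Big\{F(x_i)+\langle g(x_i),Z_i-x_i\rangle+\tfrac12B(x_i)[Z_i-x_i,Z_{i^*}-x_i]\Big\},\label{est}\\
\hat\sigma^2&=\frac b{2N}\sum_{i>8M}\langle g(x_i),Z_i-Z_{i^*}\rangle^2.\label{var}
\end{align}
The lagged pilot follows \cite{Mi23}, and the second-order expansion follows \cite{BM95}. The quadratic term pairs two blocks that are close enough to have similar means and far enough apart to be nearly independent.

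Let $\mathcal R_T(F;\mathcal P)=\inf_{\tilde\theta}\sup_{P\in\mathcal P}E_P|\tilde\theta-\theta_T|$, where the infimum is over all estimators. Put
\[
\kappa=\kappa(a,\beta)=\frac{2\beta(2a+1)}{2a+1+4\beta}.
\]

\begin{theorem}\label{T1}
Let $a>1/2$, $0<\beta\le1$, $1<s\le3$ and $p\ge\max\{2,s\}$. Write $\mathcal P=\mathcal P_T(a,\beta)$.
\begin{itemize}
\item[(i)] If $F\in\mathcal C^s$ and
\begin{equation}\label{bw}
h\asymp T^{-1/(2\beta+1)},\qquad b\asymp T^{4\beta/(2a+1+4\beta)},
\end{equation}
then $\sup_{P\in\mathcal P}E_P|\hat\theta-\theta_T|\lesssim T^{-1/2}+T^{-\kappa}+T^{-s\beta/(2\beta+1)}$.
\item[(ii)] If $F$ is twice continuously differentiable and not affine on some open ball, then $\mathcal R_T(F;\mathcal P)\gtrsim T^{-1/2}+T^{-\kappa}$.
\item[(iii)] If $\dim H=\infty$, there is an $F\in\mathcal C^s$, depending only on $s$, for which $\mathcal R_T(F;\mathcal P)$ has the order of the bound in (i).
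\end{itemize}
In particular, if $p\ge3$, every nonaffine $F\in\mathcal C^3$ satisfies
\[
\mathcal R_T(F;\mathcal P)\asymp T^{-1/2}+T^{-\kappa(a,\beta)},
\]
and this is $O(T^{-1/2})$ if and only if $\beta\ge\frac14+\frac1{8a}$.
\end{theorem}

The lower bounds use only strictly stationary sequences and independent sequences that are locally stationary of order $\beta$. The rates are therefore unchanged if Definition \ref{D1} is added to the model.

It is well known that a trend can be confused with correlated noise \cite{OWY01}. Part (ii) measures this effect. A random trend of height $\eta$ that lasts $k$ steps seems to require $\eta\lesssim k^{-a}$ in order to pass for noise. We show that, after a change of innovations, $\eta^2\sqrt k\lesssim k^{-a}$ is enough. Part (iii) has no logarithmic factor, in contrast with the rates for nonsmooth functionals of a scalar signal \cite{LNS99}.

\subsection{Asymptotic normality and the choice of bandwidths}
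Put $\zeta_t=\langle g(\mu_t),e_t\rangle$ and $\sigma_T^2=\Var(T^{-1/2}\sum_t\zeta_t)$.

\begin{theorem}\label{T2}
Let $F\in\mathcal C^s$, $p\ge s$, $p>2$, $\beta>\frac14+\frac1{8a}$ and $s>1+\frac1{2\beta}$. Use the bandwidths \eqref{bw}. Along every sequence of laws in $\mathcal P_T(a,\beta)$ we have $\sigma_T=O(1)$ and
\[
\sqrt T(\hat\theta-\theta_T)=\frac1{\sqrt T}\sum_{t=1}^T\zeta_t+o_P(1),\qquad\hat\sigma-\sigma_T\stackrel{p}{\to}0.
\]
If $\liminf\sigma_T>0$, then $\sqrt T(\hat\theta-\theta_T)/\hat\sigma\stackrel{d}{\to}N(0,1)$. When $s=3$, $a\ge1$ and $\beta>3/8$, the same conclusions hold for
\begin{equation}\label{univ}
M=1,\qquad b\asymp T^{1/3}\log T .
\end{equation}
\end{theorem}

The choice \eqref{univ} involves no unknown quantity, and $\hat\sigma$ needs no further bandwidth. One might hope that a data-driven $b$ would cover the whole region $\beta\ge1/4+1/(8a)$. No procedure does.

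\begin{corollary}\label{C1}
Let $F\in\mathcal C^3$ be nonaffine and $p\ge3$. Let $\mathcal A$ be a finite set of pairs $(a,\beta)$, with coordinatewise minimum $(a_0,\beta_0)$. Then
\[
\mathcal R_T\Big(F;\bigcup_{(a,\beta)\in\mathcal A}\mathcal P_T(a,\beta)\Big)\asymp T^{-1/2}+T^{-\kappa(a_0,\beta_0)},
\]
and deterministic bandwidths attain this rate.
\end{corollary}

For example, the rate is $T^{-1/2}$ on $\mathcal P_T(1,3/8)$ and on $\mathcal P_T(2,5/16)$, but it is $T^{-15/34}$ on their union.

\subsection{Functionals of the spectral density operator}
For a centered locally stationary array $X_t=X_{t,T}$, put
\[
C_l(u)=E[X_l^{(u)}\otimes X_0^{(u)}],\qquad f_u(\omega)=\frac1{2\pi}\sum_{l\in\mathbb Z}C_l(u)e^{-\mathrm il\omega}\in\mathcal E .
\]
Let $w$ be a function of bounded variation on $[-\pi,\pi]$, for instance the indicator of a frequency band. We want to estimate
\[
\theta=\int_0^1\int_{-\pi}^\pi w(\omega)\Phi(f_u(\omega))\,d\omega\,du .
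\]
For $L<t\le T$ define elements of $\mathbb H=L^2([-\pi,\pi];\mathcal E)$ by
\[
Y_t(\omega)=\frac1{2\pi}\Big\{X_t\otimes X_t+\sum_{l=1}^L\big(e^{-\mathrm il\omega}X_t\otimes X_{t-l}+e^{\mathrm il\omega}X_{t-l}\otimes X_t\big)\Big\}.
\]
Define $\hat\theta$, $\hat\sigma$ and $\sigma_T$ from these $T-L$ observations, with
\[
F(x)=\int w\,\Phi(x)\,d\omega,\qquad g(x)=w\,\nabla\Phi(x),\qquad B(x)[y,y']=\int w\,D^2\Phi(x)[y,y']\,d\omega .
\]
Here and below, an estimator may be defined arbitrarily when a window average lies outside the domain of the functional.

\begin{theorem}\label{T3}
Let $\{X_{t,T}\}$ be centered, locally stationary of order $1$ in $L^8$ and uniformly $L^8$-$m$-approximable. Let $\Phi$ be three times continuously differentiable on an open subset of $\mathcal E$ that contains every $f_u(\omega)$. Take
\[
L\asymp T^{1/3}\log T,\qquad h\asymp T^{-5/16},\qquad b\asymp T^{9/16}.
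\]
Then $\hat\theta-\theta=O_P(T^{-1/2})$. If $\liminf\sigma_T>0$, then $\sqrt T(\hat\theta-\theta)/\hat\sigma\stackrel{d}{\to}N(0,1)$.
\end{theorem}

The theorem assumes no cumulant conditions and no differentiability in time. It does not cover functionals that fail to be smooth on $\mathcal E$, such as the square-root distance considered in \cite{vD24}.

\section{Applications}\label{S4}

\subsection{Relevant hypotheses}
Consider $H_0:\theta_T\le\Delta$ against $H_1:\theta_T>\Delta$. Reject $H_0$ when $\hat\theta>\Delta+z_\alpha\hat\sigma/\sqrt T$, where $z_\alpha$ is the upper $\alpha$-quantile of $N(0,1)$.

\begin{proposition}\label{P1}
Let Assumptions \ref{A1} and \ref{A2} hold with $a=1$, $p=4$ and $\beta>3/8$. Suppose that $\max_t\operatorname{dist}(\mu_t,K)\to0$ for a compact set $K$, and that $F$ is three times continuously differentiable near $K$. With the bandwidths \eqref{univ}, the conclusions of Theorem \ref{T2} hold. If $\liminf\sigma_T>0$, the rejection probability is
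\[
P\big(N(0,1)>z_\alpha-\sqrt T(\theta_T-\Delta)/\sigma_T\big)+o(1).
\]
With or without this condition, it tends to $0$ if $\sqrt T(\theta_T-\Delta)\to-\infty$ and to $1$ if $\sqrt T(\theta_T-\Delta)\to\infty$.
\end{proposition}

In the two-sample problem of \cite{Ku} there are independent samples $X$ and $X'$ of sizes $T\le T'$, with mean curves $m_1$ and $m_2$. Suppose that both curves are $\beta$-H\"older and that both samples satisfy Assumption \ref{A2}. Take $F(x)=\|x\|^2$ and
\[
Y_t=X_t-T\int_{(t-1)/T}^{t/T}X'_{\lceil uT'\rceil}\,du .
\]
Attach to time $t$ the innovations of $X'$ with indices in $(\lceil(t-1)T'/T\rceil,\lceil tT'/T\rceil]$. For $m\ge1$, $\F_{t-m}^t$ then contains the latest $m-1$ innovations of every $X'_j$ that enters $Y_t$, so $Y$ satisfies Assumption \ref{A2}. Moreover, $\mu_t=m_1(t/T)-m_2(t/T)+O(T^{-\beta})$. For $\beta>1/2$, and in particular for the Lipschitz means of \cite{Ku}, Proposition \ref{P1} thus gives a test of
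\[
H_0:\int_0^1\|m_1(u)-m_2(u)\|^2du\le\Delta
\]
with power against alternatives at distance $T^{-1/2}$.

\subsection{Principal components}
Let $X$ be locally stationary of order $\beta>3/8$ in $L^8$, and let it satisfy Assumption \ref{A2} with $a=1$ and $p=8$. By H\"older's inequality, $Y_t=(X_t,X_t\otimes X_t)\in H\oplus\mathcal E$ satisfies the conditions of Proposition \ref{P1}. The local covariance operator $C_u$ is a polynomial in the local mean of $Y$. Sums of eigenvalues and spectral projections are smooth wherever the corresponding spectral gaps are positive. Under these gap conditions, we obtain root-$T$ confidence intervals for the time averages of $\lambda_j(C_u)$ and of $\sum_{j\le q}\lambda_j(C_u)/\tr C_u$.

For dynamic principal components, suppose that $\lambda_q(f_u(\omega))>\lambda_{q+1}(f_u(\omega))$ for all $u$ and $\omega$. Theorem \ref{T3} with $\Phi=\sum_{j\le q}\lambda_j-c\tr$ gives a root-$T$ test of whether $q$ components explain more than a fraction $c$ of the variation in a frequency band. This hypothesis was formulated in \cite{vD24}.

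The lower bound persists under the special structure of covariance estimation.

\begin{proposition}\label{P2}
Let $\dim H\ge2$. Consider the centered arrays $X$ that satisfy Assumption \ref{A2} and Definition \ref{D1} with fixed constants, and whose covariance operators have $\lambda_1\ge3\lambda_2$. Over this class, the minimax risk for $T^{-1}\sum_t\lambda_1(E[X_t\otimes X_t])$ is $\gtrsim T^{-\kappa(a,\beta)}$.
\end{proposition}

\section{Concluding remarks}

For time-averaged characteristics, the results above address both problems raised in \cite{Ku}. Relevant hypotheses can be tested at the parametric rate above a boundary that is sharp for estimation. Over any finite family of classes, deterministic bandwidths attain the best worst-case rate.

We have not treated the selection of $h$ for estimating the curve $u\mapsto C_u$ itself. We also do not claim that the conditions of Theorem \ref{T3} are the weakest possible, and the exact boundary for spectral functionals remains to be found.

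\appendix

\section{Proofs}

\subsection{Proofs for Section \ref{S3}}
All upper bounds come from one expansion. Put
\begin{gather*}
z_i=\mu_{I_i},\qquad\bar z_i=(z_i+z_{i^*})/2,\qquad\xi_i=e_{I_i},\qquad\Lambda=\frac1T\sum_t\zeta_t,\qquad
\hat\sigma_0^2=\frac b{2N}\sum_{i>8M}(\zeta_{I_i}-\zeta_{I_{i^*}})^2,\\
R(x,y)=F(y)-F(x)-\langle g(x),y-x\rangle-\tfrac12B(x)[y-x,y-x].
\end{gather*}

\begin{proposition}\label{PA}
Let $Y_t$ be $\F_t$-measurable. Let $g=\nabla F$ be bounded and $\gamma$-H\"older, where $0<\gamma\le1$. Let $B(x)$ be a bounded measurable family of symmetric bilinear forms, with $B=0$ if $\gamma<1$. Suppose that $\rho\lesssim1$ and that
\begin{itemize}
\item[(a)] $v_2\big(\int_0^1\langle y(u),e(u)\rangle du\big)^2\lesssim T^{-1}\int_0^1\|y(u)\|^2du$ for all deterministic $y$;
\item[(b)] $v_2(\xi_i)\le V$ for all $i$, and $\nu_2(\lfloor b\rfloor)\le\delta$;
\item[(c)] $\|\mu(u)-\mu(u')\|\le\eta$ within each cell, and $v_2(Y_{W_j}-\mu(u))\le\rho$ for $u\in(W_j\cup W_{j+2})\cap(0,1]$;
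\item[(d)] $E|R(x_i,\bar z_i)|\le\tau$ for $i>8M$.
\end{itemize}
Then
\begin{align}
E|\hat\theta-\theta_T-\Lambda|&\lesssim\tau+\eta^{1+\gamma}+h\rho^{1+\gamma}+(\delta+T^{-1/2})(\rho^\gamma+V)+(h/T)^{1/2},\label{lin}\\
v_2(\hat\sigma-\hat\sigma_0)&\lesssim\sqrt b\,(\eta+\delta)+\rho^\gamma.\label{sig}
\end{align}
\end{proposition}

\begin{proof}
(Step 1: decomposition.) Substitute $Z_i=z_i+\xi_i$ and use
\[
B[z_i-x,z_{i^*}-x]=B[\bar z_i-x,\bar z_i-x]-\tfrac14B[z_i-z_{i^*},z_i-z_{i^*}].
\]
Since $x_i=x_{i^*}$, the sum over $i$ in \eqref{est} equals the sum over $i>8M$ of
\begin{equation}\label{dec}
F(\bar z_i)+\langle g(\bar z_i),\xi_i\rangle-R(x_i,\bar z_i)-\tfrac18B(x_i)[z_i-z_{i^*},z_i-z_{i^*}]+S_i,
\end{equation}
where
\[
S_i=\langle G_i,\xi_i\rangle+\tfrac12B(x_i)[\xi_i,\xi_{i^*}],\qquad G_i=g(x_i)-g(\bar z_i)+B(x_i)[z_{i^*}-x_i,\cdot\,].
\]
The vector $G_i$ is a function of $x_i$, and $v_2(G_i)\lesssim\rho^\gamma$ by (c). Condition (c) also shows that $\mu$ oscillates by at most $2\rho$ in a window.

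(Step 2: the terms other than $S_i$.) The vector $\bar z_i$ is the average of $\mu$ over $I_i\cup I_{i^*}$. When $F(\mu(u))$ is expanded at $\bar z_i$, the linear term therefore integrates to zero over this set. Hence
\[
N^{-1}\sum_{i>8M}F(\bar z_i)=\int_{2h}^1F(\mu(u))\,du+O(\eta^{1+\gamma}).
\]
By (a), $v_2\big(N^{-1}\sum_{i>8M}\langle g(\bar z_i),\xi_i\rangle-\Lambda\big)\lesssim T^{-1/2}(\rho^\gamma+h^{1/2})$. The third and fourth terms of \eqref{dec} contribute $O(\tau+\eta^{1+\gamma})$. For $j=1,2$, expanding at $\mu_{W_j}$ and using (a) gives
\[
E\Big|hF(Y_{W_j})-\int_{W_j}F(\mu(u))\,du\Big|\lesssim h\rho^{1+\gamma}+(h/T)^{1/2}.
\]

(Step 3: the terms $S_i$.) Let $\tilde\xi_i=E\big[\xi_i\mid\F_{\lceil(i-2)b\rceil}^{\lceil ib\rceil}\big]$. This $\sigma$-field contains $\F_{t-\lfloor b\rfloor}^t$ for every $t$ that enters $\xi_i$. Hence $v_2(\xi_i-\tilde\xi_i)\le\delta$. Conditional expectation is a contraction, so (a) and (b) give
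\begin{equation}\label{weak}
v_2(\tilde\xi_i)\le V,\qquad E\langle y,\tilde\xi_i\rangle^2\lesssim\|y\|^2/b\quad\text{for every fixed }y.
\end{equation}
The three elements $x_i$, $\tilde\xi_i$ and $\tilde\xi_{i^*}$ depend on disjoint sets of innovations, so they are independent.

Define $\tilde S_i$ as $S_i$ with $\tilde\xi$ in place of $\xi$. The Cauchy--Schwarz inequality gives
\[
E|S_i-\tilde S_i|\lesssim\delta(\rho^\gamma+V).
\]
Conditioning on $(x_i,\tilde\xi_{i^*})$ and using \eqref{weak} gives $E\tilde S_i^2\lesssim(\rho^{2\gamma}+V^2)/b$.

Let $i$ belong to cell $c$. Then $\tilde S_i$ is $\F_{\lceil4cb\rceil}$-measurable. The pilot $x_i$ is $\F_{\lceil4(c-2)b\rceil}$-measurable, while $(\tilde\xi_i,\tilde\xi_{i^*})$ is independent of that $\sigma$-field. Thus $E[\tilde S_i\mid\F_{\lceil4(c-2)b\rceil}]=0$, and terms from cells at distance at least two are orthogonal. Since $Nb=T$,
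\[
v_2\Big(N^{-1}\sum_{i>8M}\tilde S_i\Big)\lesssim T^{-1/2}(\rho^\gamma+V).
\]
This proves \eqref{lin}.

(Step 4: the variance estimator.) We have $|\langle g(x_i),z_i-z_{i^*}\rangle|\lesssim\eta$. Passing to $\tilde\xi_i$ and using the boundedness of $g$ gives $v_2(\langle g(x_i)-g(\bar z_i),\xi_i\rangle)\lesssim\delta+\rho^\gamma b^{-1/2}$. By (a), $v_2(\langle g(\bar z_i),\xi_i\rangle-\zeta_{I_i})\lesssim\rho^\gamma b^{-1/2}$. The triangle inequality for the Euclidean norm now yields \eqref{sig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Put $\gamma=\min\{1,s-1\}$. Lemma \ref{L1} with $m=0$ gives (a), and also $v_p(e_I)\lesssim(T|I|)^{-1/2}$ for every interval $I$. Since $|R(x,y)|\lesssim\|x-y\|^s$ and $p\ge s$, Proposition \ref{PA} applies with
\begin{equation}\label{orders}
V\asymp b^{-1/2},\quad\delta\asymp b^{-a},\quad\eta\asymp(b/T)^\beta,\quad\rho\asymp h^\beta+(Th)^{-1/2},\quad\tau\asymp\rho^s.
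\end{equation}
Under \eqref{bw} we have $b=o(Th)$, because $a>1/2$, so the bandwidths are admissible. Moreover,
\[
\rho\asymp T^{-\beta/(2\beta+1)},\qquad\eta^2\asymp\delta V\asymp T^{-\kappa},\qquad\delta\lesssim\eta\lesssim\rho\lesssim V,\qquad h\rho\asymp(h/T)^{1/2}.
\]
Hence $\eta^{1+\gamma}+\delta\rho^\gamma$ is $O(\rho^s)$ if $s\le2$ and $O(T^{-\kappa})$ if $s>2$. In both cases
\begin{equation}\label{rem}
E|\hat\theta-\theta_T-\Lambda|\lesssim T^{-s\beta/(2\beta+1)}+T^{-\kappa}+o(T^{-1/2}),
\end{equation}
uniformly over $\mathcal P$. Finally, $E|\Lambda|\lesssim T^{-1/2}$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
(Step 1: a family closed under mixing.) There are $x_0,y\in H$ such that $\phi(\vartheta)=F(x_0+\vartheta y)$ is $C^2$ near $0$, with $\phi'(0)\ne0$ and $\phi''(0)\ne0$. Indeed, the second derivative along some line is nonzero on an interval, and the first derivative has at most one zero there. We may take $\|y\|$ to be as small a constant as we like. All observations will have the form $Y_t=x_0+U_ty$ with $|U_t|\le1$. Thus $\nu_p(0)\le2\|y\|$.

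For $|\vartheta|\le1/6$, the density $q_\vartheta(x)=(1+3\vartheta x)/2$ on $[-1,1]$ has mean $\vartheta$ and is affine in $\vartheta$. It is at least $1/4$, and its distribution function is $(3/4)$-Lipschitz in $\vartheta$. Its quantile function $Q(\cdot,\vartheta)$ is therefore $3$-Lipschitz in $\vartheta$.

The laws of i.i.d. samples from $q_\vartheta$, $\vartheta=T^{-1/2}/6$, and from $q_0$ have Kullback--Leibler divergence at most $3T\vartheta^2=1/12$. Since $\phi'(0)\neq0$, Le Cam's two-point bound gives $\mathcal R_T\gtrsim T^{-1/2}$.

(Step 2: a random trend.) Take an integer $k\asymp T^{4\beta/(2a+1+4\beta)}$ and put $\eta=(k/T)^\beta$. Then $\eta^2\asymp k^{-a-1/2}\asymp T^{-\kappa}$, and $\eta\le1/6$ for large $T$.

Mark each integer independently with probability $1/k$. Call a mark $t_0$ \emph{active} if there is no mark in $(t_0-k,t_0)$. Active marks are at least $k$ apart. For each active $t_0$ put
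\[
\psi_t=\eta\sin\big(\pi(t-t_0)/k\big),\qquad t_0<t\le t_0+k,
\]
and put $\psi_t=0$ elsewhere. Multiply each of these bumps by an independent fair sign, and call the result $\vartheta_t$. This process is stationary, and
\[
E\vartheta_t=0,\qquad E\vartheta_t^2=\tfrac12(1-1/k)^{k-1}\eta^2\asymp\eta^2 .
\]
Every path satisfies
\[
|\vartheta_t-\vartheta_{t'}|\le\pi\eta\min\{1,|t-t'|/k\}\le\pi(|t-t'|/T)^\beta .
\]
Given the marks and signs, let the $U_t$, $t\in\mathbb Z$, be independent with densities $q_{\vartheta_t}$. The conditional law $P_\vartheta$ of $(Y_1,\dots,Y_T)$ belongs to $\mathcal P_T(a',\beta)$ for every $a'$. The representation through $Q$ shows that it is locally stationary of order $\beta$. Let $\bar P=E[P_\vartheta]$ be the unconditional law. Its mean is constant and equal to $x_0$.

(Step 3: the mixture is weakly dependent.) We represent $\bar P$ without the signs, by the conditional quantile transform of Rosenblatt \cite{Ro52}. Condition on the marks. For $t$ in a bump, let $\varpi_t$ be the conditional mean of the sign of that bump given its observations before time $t$. Put $\varpi_t=0$ outside the bumps. Since $q_\vartheta$ is affine in $\vartheta$, the conditional density of $U_t$ given the earlier observations is $q_{\varpi_t\psi_t}$.

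Within a bump, $\varpi_t$ is a martingale that starts at $0$. By Bayes' formula,
\[
\varpi_{t+1}=\frac{\varpi_t+3\psi_tU_t}{1+3\varpi_t\psi_tU_t},\qquad|\varpi_{t+1}-\varpi_t|\le6\eta .
\]
Burkholder's inequality gives $v_p(\varpi_t)\lesssim\eta\sqrt k$.

Let $\varepsilon_t$ consist of the mark indicator at $t$ and an independent uniform variable $\varepsilon_t'$. Generate $U_t=Q(\varepsilon_t',\varpi_t\psi_t)$ recursively within each bump, and by the same formula outside the bumps. The resulting sample has law $\bar P$. Now $U_t$ is a fixed function of $\varepsilon_{t-2k+1},\dots,\varepsilon_t$. So it is strictly stationary, and $\nu_p(m)=0$ for $m\ge2k$. For $1\le m<2k$, comparison with $Q(\varepsilon_t',0)$ gives
\[
\nu_p(m)\le6\|y\|\eta\,v_p(\varpi_t)\lesssim\|y\|\eta^2\sqrt k\lesssim\|y\|(1+m)^{-a}.
\]
For small $\|y\|$, therefore, $\bar P\in\mathcal P_T(a,\beta')$ for every $\beta'$.

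(Step 4: conclusion.) The target is $\phi(0)$ under $\bar P$, and it is $\theta(\vartheta)=T^{-1}\sum_t\phi(\vartheta_t)$ under $P_\vartheta$. For any estimator $\tilde\theta$, taking expectations under the joint law of $(\vartheta,U)$ gives
\[
2\sup_{P\in\mathcal P}E_P|\tilde\theta-\theta_T|\ge E|\tilde\theta-\phi(0)|+E|\tilde\theta-\theta(\vartheta)|\ge|E\phi(\vartheta_1)-\phi(0)|.
\]
By Taylor's formula, the right side is $(|\phi''(0)|/2+o(1))E\vartheta_1^2\asymp T^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii) and of the last assertion]
We place bumps on a packing, as in Nemirovski \cite{Ne00}. Choose mutually orthogonal subspaces $H_l$ of dimension $l^2$. For large $l$, let $\Xi_l^0,\Xi_l^1\subset H_l$ be the sets of Lemma \ref{L5}. Take a smooth $\varphi\ge0$ with $\varphi(0)=1$ that vanishes on $[1/16,\infty)$, and put
\[
F(x)=\sum_l\sum_{\xi\in\Xi_l^1}2^{-ls}\varphi(\|2^lx-\xi\|^2).
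\]
The summands are supported on disjoint balls, with centers $2^{-l}\xi$ and radii $2^{-l}/4$. Their $j$th derivatives are $O(2^{-l(s-j)})$, so the series and its first $r$ derivatives converge uniformly. The $r$th derivatives of the summands are uniformly $(s-r)$-H\"older, and at most two summands matter for any pair of points. Hence $F\in\mathcal C^s$. Part (ii) applies to $F$ near any one of the balls. Also, $F\ge0$, and $F$ vanishes on the ray through each $\xi\in\Xi_l^0$, by the bound on inner products.

Let $n=\lceil T^{2\beta/(2\beta+1)}\rceil$. Choose $l$ with $c_0/2<2^{-l}\sqrt n\le c_0$, where $c_0$ is a small constant, and put $d=l^2$. Let $\psi_t=\min\{1,4\operatorname{dist}(t/n,\mathbb Z)\}$ and
\[
Y_t=2^{-l}\psi_t\,\xi_{\lceil t/n\rceil}+\sigma d^{-1/2}\varepsilon_t .
\]
Here the $\varepsilon_t$ are independent standard Gaussian vectors in $H_l$, and the constant $\sigma$ is so small that $\nu_p(0)\le A$. For any unit vectors $\xi_j$ we have $\|\mu_t-\mu_{t'}\|\le4c_0(|t-t'|/T)^\beta$. These laws thus lie in $\mathcal P$ if $4c_0\le A$.

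Under prior $\iota\in\{0,1\}$, draw the $\xi_j$ independently and uniformly from $\Xi_l^\iota$. Under prior $0$ we have $\theta_T=0$. Under prior $1$ we have $\theta_T\ge2^{-ls}/3$ for large $T$, since $\psi_t=1$ for about half of the indices.

In the $j$th stretch of at most $n$ observations, a multiple of $\sum\psi_tY_t$ is sufficient for $\xi_j$. Its law is $N(c\sqrt d\,\xi_j,I_d)$ with $c\le c_0/\sigma$, and we take $c_0\le\sigma/10$. By Lemma \ref{L5}, the two marginal laws of the sample are within total variation distance $2Te^{-l^2/50}$. This tends to zero because $l\asymp\log T$. Hence $\mathcal R_T\gtrsim2^{-ls}\asymp T^{-s\beta/(2\beta+1)}$.

For the last assertion of the theorem, note that $3\beta/(2\beta+1)\ge\min\{1/2,2\beta\}$ and $\kappa<2\beta$. Moreover, $\kappa\ge1/2$ is equivalent to $8a\beta\ge2a+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Under \eqref{bw}, the bound \eqref{rem} is $o(T^{-1/2})$. The bound \eqref{sig} tends to zero, because $b\delta^2\lesssim b\eta^2\asymp b^{1/2-a}$.

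Under \eqref{univ} we have $h=4b/T$, and $h^\beta=o(T^{-1/4})$ since $\beta>3/8$. So in \eqref{orders}, $\rho\asymp V$, $\eta^2=o(T^{-1/2})$ and $\tau+\delta V\lesssim b^{-3/2}=o(T^{-1/2})$. Again \eqref{lin} is $o(T^{-1/2})$ and \eqref{sig} is $o(1)$.

By Lemma \ref{L1}, the arrays $\zeta_t'=\zeta_t^{[m]}$ satisfy the hypothesis of Lemma \ref{L3}. That lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The union is contained in $\mathcal P_T(a_0,\beta_0)$, which gives the upper bound. For the lower bound, run the proof of Theorem \ref{T1}(ii) with $(a_0,\beta_0)$. There $\bar P\in\mathcal P_T(a_0,\beta')$ for every $\beta'$, and $P_\vartheta\in\mathcal P_T(a',\beta_0)$ for every $a'$. All laws used in that proof therefore belong to the union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Relabeling the $T-L$ observations changes rescaled time by $O(L/T)$ and the sample size by a factor $1+o(1)$. We keep the notation $T$. Let $\Pi_L$ be the projection onto trigonometric polynomials of degree at most $L$.

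(Step 1: regularity of the spectrum.) Fix $u$ and put $d_j=v_2(E[X_j^{(u)}|\F_0]-E[X_j^{(u)}|\F_{-1}])$, for the original i.i.d. innovations. Orthogonality gives
\[
\sum_{j\ge m}d_j^2=v_2(E[X_m^{(u)}|\F_0])^2\le\bar\nu_8(m)^2.
\]
Since $\bar\nu_8$ is summable and $m\bar\nu_8(m)$ is bounded, $\sum_jd_j$ and $\sum_jj^2d_j^2$ are bounded uniformly in $u$. In trace norm, $\|C_l(u)\|\le\sum_jd_jd_{j+|l|}$. Young's inequality therefore gives
\begin{equation}\label{sob}
\sup_u\sum_l(1+l^2)\|C_l(u)\|^2<\infty .
\end{equation}
Letting $T\to\infty$ in Definition \ref{D1} shows that $\|C_l(u)-C_l(u')\|\le C|u-u'|$, uniformly in $l$. Use this for $|l|\le|u-u'|^{-2/3}$, and use \eqref{sob} for the other lags. We obtain
\begin{equation}\label{mod}
\sum_l\|C_l(u)-C_l(u')\|^2\le C|u-u'|^{4/3},\qquad\sum_l\|C_l(u)-C_l(u')\|\le C|u-u'|^{1/3}.
\end{equation}
In particular, $f$ is jointly continuous and has compact range. By Lemma \ref{L4}, we may replace $\Phi$ by a function with three bounded derivatives that agrees with it near this range. Step 5 shows that this is harmless. Then $g$ is bounded and Lipschitz on $\mathbb H$, $B$ is bounded, and $|R(x,y)|\lesssim\int\|x-y\|^3d\omega$.

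(Step 2: the target.) By Definition \ref{D1}, $\mu(u)-\Pi_Lf_u$ has degree at most $L$ and Fourier coefficients of size $O(L/T)$. Thus
\begin{equation}\label{mu}
\|\mu(u)-\Pi_Lf_u\|_{\mathbb H}\lesssim L^{3/2}/T,\qquad\sup_\omega\|(\mu(u)-\Pi_Lf_u)(\omega)\|\lesssim L^2/T .
\end{equation}
By \eqref{sob}, $\|f_u-\Pi_Lf_u\|_{\mathbb H}\lesssim1/L$, and $f_u$ has bounded variation uniformly in $u$. The same is then true of the variation of $g(f_u)$, whose Fourier coefficients are consequently $O(1/(1+|l|))$. Expanding $F$ at $f_u$ and using Parseval's identity gives
\[
|F(\mu(u))-F(f_u)|\lesssim\frac{L\log L}T+L^{-3/2}+\frac{L^3}{T^2}+L^{-2}=o(T^{-1/2}).
\]
Hence $\theta_T-\theta=o(T^{-1/2})$.

(Step 3: the expansion.) For $y\in\mathbb H$ we can write $\langle y,Y_t\rangle=\sum_{l=0}^L\langle X_t,G_lX_{t-l}\rangle$. The operator norm of $G_l$ is at most a constant times the norm of the $l$th Fourier coefficient of $y$. By \eqref{summ}, Lemma \ref{L2} applies, and it gives condition (a) of Proposition \ref{PA}. It also gives
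\begin{equation}\label{four}
\sup_\omega v_4(e_I(\omega))^2\lesssim L/(T|I|).
\end{equation}
Replacing every $X_t$ by $X_t^{[\lfloor b\rfloor-L]}$ and using Parseval's identity shows that $Y$ has $\nu_2(\lfloor b\rfloor)\lesssim\sqrt L/b$. Together with \eqref{mod} and \eqref{mu}, this verifies (b)--(d) with $\gamma=1$ and
\[
V^2\asymp\frac Lb,\quad\delta^2\asymp\frac L{b^2},\quad\eta^2\asymp\Big(\frac bT\Big)^{4/3},\quad\rho^2\asymp\frac L{Th}+h^{4/3},\quad\tau\asymp\Big(\frac L{Th}\Big)^{3/2}+h^{5/3}.
\]
For the deterministic part of $\tau$ we used $\int\|x\|^3d\omega\le\sup_\omega\|x(\omega)\|\,\|x\|_{\mathbb H}^2$. Up to powers of $\log T$,
\[
\tau\lesssim T^{-25/48},\quad\eta^2\lesssim T^{-7/12},\quad h\rho^2\lesssim T^{-2/3},\quad\delta V\lesssim T^{-49/96},\quad b\eta^2\lesssim T^{-1/48}.
\]
Also $\rho^2\lesssim V^2\asymp b\delta^2\to0$. So \eqref{lin} is $o(T^{-1/2})$ and \eqref{sig} is $o(1)$.

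(Step 4: the linear term.) The variable $\zeta_t$ is the centered version of $\sum_{l=0}^L\langle X_t,G_{t,l}X_{t-l}\rangle$, with $G_{t,l}$ obtained from $g(\mu_t)$. Since $\sup_u\|g(\mu(u))-g(f_u)\|_{\mathbb H}\to0$, we have
\[
\max_t\sum_{l>k}\|G_{t,l}\|^2\lesssim1/k+o(1).
\]
By Lemma \ref{L2}, deleting the lags $l>k$ changes $\sum_tc_t\zeta_t$ in $L^2$ by at most $(Ck^{-1/2}+o(1))(\sum_tc_t^2)^{1/2}$. The remaining array satisfies Assumption \ref{A2} with $p=4$, $a=1$ and a constant depending on $k$. Lemma \ref{L1} supplies finitely dependent approximations to it. Hence Lemma \ref{L3} applies, and the theorem follows for the modified $\Phi$.

(Step 5: localization.) Nikolskii's inequality states that $\sup_\omega\|x(\omega)\|^4\lesssim L\int\|x\|^4d\omega$ for trigonometric polynomials of degree at most $L$. The vector-valued case follows from the scalar case by taking inner products. With \eqref{four}, it gives
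\[
E\max_j\sup_\omega\|e_{W_j}(\omega)\|^4\lesssim\frac Lh\Big(\frac L{Th}\Big)^2\to0 .
\]
By \eqref{sob}--\eqref{mu}, $\mu_{W_j}(\omega)-f_{jh}(\omega)\to0$ uniformly in $j$ and $\omega$. The estimators evaluate $\Phi$ and its derivatives only at the points $Y_{W_j}(\omega)$. So, with probability tending to one, the modification of $\Phi$ does not change them.
\end{proof}

\subsection{Proofs for Section \ref{S4}}

\begin{proof}[Proof of Proposition \ref{P1}]
Apply Theorem \ref{T2} to the extension of $F$ from Lemma \ref{L4}. For large $T$ this changes neither $\theta_T$ nor $\zeta_t$. By Lemma \ref{L1},
\[
E\max_j\|e_{W_j}\|^4\lesssim h^{-1}(Th)^{-2}\asymp(\log T)^{-3}.
\]
Also $\max_j\operatorname{dist}(\mu_{W_j},K)\to0$. So $\hat\theta$ and $\hat\sigma$ are unchanged with probability tending to one. The statements about the test follow from the conclusions of Theorem \ref{T2}.
\end{proof}

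\begin{proof}[Proof of Proposition \ref{P2}]
Take $U_t$ from Steps 2 and 3 of the proof of Theorem \ref{T1}(ii). Put $X_t=c\,S_t(y_1+U_ty_2)$, where $y_1,y_2$ are orthonormal, $c$ is small, and $S_t$ is an independent fair sign included in $\varepsilon_t$. The array is centered, and the bounds on dependence and local stationarity carry over. When $E[U_t]=\vartheta$, its covariance matrix in the basis $y_1,y_2$ is
\[
c^2\begin{pmatrix}1&\vartheta\\\vartheta&1/3\end{pmatrix},\qquad\text{with eigenvalues}\quad c^2\Big(\tfrac23\pm\sqrt{\tfrac19+\vartheta^2}\Big).
\]
The larger one has a nonzero second derivative at $\vartheta=0$. Step 4 of that proof now applies.
\end{proof}

\section{Auxiliary lemmas}

We use the following form of Burkholder's inequality: Hilbert-valued martingale differences $D_i$ satisfy $v_p(\sum_iD_i)^2\le C_p\sum_iv_p(D_i)^2$ for $p\ge2$. The first two lemmas are standard in kind. The proof of the second follows the approach of Liu and Wu \cite{LW10}.

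\begin{lemma}\label{L1}
Under Assumption \ref{A2}, for $m\ge0$ and bounded linear operators $G_t$ from $H$ into a Hilbert space,
\[
v_p\Big(\sum_tG_t(Y_t-Y_t^{[m]})\Big)\le C(1+m)^{1/2-a}\Big(\sum_t\|G_t\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $m_k=2^k(m+1)-1$ and $D_{t,k}=Y_t^{[m_{k+1}]}-Y_t^{[m_k]}$. These variables are centered. For fixed $k$, they are independent along each residue class of $t$ modulo $m_{k+1}$. Apply Burkholder's inequality within the classes and the Cauchy--Schwarz inequality across them. This gives
\[
v_p\Big(\sum_tG_tD_{t,k}\Big)\le Cm_{k+1}^{1/2}(1+m_k)^{-a}\Big(\sum_t\|G_t\|^2\Big)^{1/2}.
\]
Now sum over $k\ge0$.
\end{proof}

\begin{lemma}\label{L2}
Let $X_t$ be centered and adapted, and let \eqref{summ} hold with $p=8$. Let $\Gamma=\sum_{t,t'}\langle X_t,G_{t,t'}X_{t'}\rangle$ with operators $G_{t,t'}$, or $\Gamma=\sum_{t,t'}G_{t,t'}X_t\otimes X_{t'}$ with scalars $G_{t,t'}$ and the Hilbert--Schmidt norm. Then $v_4(\Gamma-E\Gamma)^2\le C\sum_{t,t'}\|G_{t,t'}\|^2$.
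\end{lemma}

\begin{proof}
A superscript $i$ indicates that $\varepsilon_i$ is replaced by an independent copy. Then $v_8(X_t-X_t^i)\le2\nu_8(t-i)$ for $t\ge i$, and $X_t^i=X_t$ otherwise. In the first case,
\[
\Gamma-\Gamma^i=\sum_t\Big\langle X_t-X_t^i,\sum_{t'}G_{t,t'}X_{t'}\Big\rangle+\sum_{t'}\Big\langle\sum_tG_{t,t'}^*X_t^i,X_{t'}-X_{t'}^i\Big\rangle .
\]
The second case has the analogous decomposition. H\"older's inequality and Lemma \ref{L1} give
\[
v_4(\Gamma-\Gamma^i)\le C\sum_{t\ge i}\nu_8(t-i)c_t,\qquad c_t^2=\sum_{t'}(\|G_{t,t'}\|^2+\|G_{t',t}\|^2).
\]
The martingale differences of $\Gamma$ are $E[\Gamma-\Gamma^i\mid\F_i]$. Burkholder's and Young's inequalities finish the proof.
\end{proof}

\begin{lemma}\label{L3}
Let $\zeta_t$ be a centered real array, and let $h\to0$ and $b\to\infty$. Suppose that for every $\epsilon>0$ there are $m$, $q>2$ and a centered $m$-dependent array $\zeta_t'$, bounded in $L^q$, such that
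\[
v_2\Big(\sum_tc_t(\zeta_t-\zeta_t')\Big)\le\epsilon\Big(\sum_tc_t^2\Big)^{1/2}
\]
for all large $T$ and all real $c_t$. Then $\sigma_T=O(1)$ and $\hat\sigma_0-\sigma_T\stackrel{p}{\to}0$. If $\liminf\sigma_T>0$, then $\sqrt T\Lambda/\sigma_T\stackrel{d}{\to}N(0,1)$.
\end{lemma}

\begin{proof}
Replacing $\zeta$ by $\zeta'$ changes each of $\sqrt T\Lambda$, $\sigma_T$ and $\hat\sigma_0$ by at most $2\epsilon$ in $L^2$. So it suffices to treat $\zeta'$. The central limit theorem for $m$-dependent arrays \cite{Be73} applies along every subsequence on which $\sigma_T$ has a positive limit.

The block averages $\zeta'_{I_i}$ have variance $O(1/b)$. Adjacent ones have covariance $O(b^{-2})$, and nonadjacent ones are independent for large $T$. Hence both $E\hat\sigma_0^2$ and $\sigma_T^2$ equal $(b/N)\sum_i\Var(\zeta'_{I_i})+O(h+1/b)$. The variables $b(\zeta'_{I_i}-\zeta'_{I_{i^*}})^2$ are bounded in $L^{q/2}$ and have a bounded range of dependence in $i$. The weak law of large numbers gives $\hat\sigma_0^2-E\hat\sigma_0^2\stackrel{p}{\to}0$.
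\end{proof}

\begin{lemma}\label{L4}
Let $F$ be three times continuously differentiable near a compact subset $K$ of a Hilbert space. Then $F$ agrees, within a positive distance of $K$, with a globally defined function that has three bounded derivatives.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many open balls such that $F$ and its first three derivatives are bounded on the concentric balls of triple radius. Let $\chi_j$ be a smooth radial function that equals $1$ on the $j$th ball and vanishes outside its double. Take $F\cdot(1-\prod_j(1-\chi_j))$, extended by zero.
\end{proof}

The last lemma is a soft-covering argument in the sense of Wyner \cite{Wy75}.

\begin{lemma}\label{L5}
For large $d$ there are disjoint finite sets $\Xi^0,\Xi^1$ of unit vectors in $\mathbb R^d$ with the following properties. Distinct vectors in $\Xi^0\cup\Xi^1$ have inner product at most $1/2$. For $0\le c\le1/10$, the uniform mixtures of $N(c\sqrt d\,\xi,I_d)$ over $\xi\in\Xi^0$ and over $\xi\in\Xi^1$ are within total variation distance $2e^{-d/50}$.
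\end{lemma}

\begin{proof}
Draw two lists of $n=\lceil e^{d/20}\rceil$ independent uniform points of $\{\pm d^{-1/2}\}^d$. By Hoeffding's inequality, some pair has inner product above $1/2$ with probability at most $2n^2e^{-d/8}$, which tends to zero.

Let $c=1/10$. The density of $N(c\sqrt d\,\xi,I_d)$ with respect to $N(0,I_d)$ has second moment $e^{d/100}$. The two mixture densities are averages of $n$ i.i.d. such densities. Their expected squared $L^2$ distance is therefore at most $2e^{d/100}/n$, and their expected total variation distance is at most $e^{-d/50}$. By Markov's inequality, some realization has both properties.

For $c<1/10$, apply to both mixtures the Markov kernel $x\mapsto N(10cx,(1-100c^2)I_d)$, which cannot increase their distance.
\end{proof}

\end{document}
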